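\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.4em}{}[.]

\begin{document}
\title{A short proof of the generalized Bollob\'as set pairs inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O'Neill and Verstra\"ete extended the Bollob\'as set pairs inequality to $k$ families of sets whose $k$-wise intersections are nonempty exactly when they involve at least $t$ distinct indices. We give a self-contained half-page proof of their theorem, which treats all $k \geq t \geq 2$ at once and has no case analysis. By a separate argument, we answer their question on tightness: for every $t \geq 3$, the upper bound $1$ can be replaced by $1/2$, and this is best possible for $k=t=3$.
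\end{abstract}

\section{Introduction}

Many results in extremal set theory say that a prescribed pattern of intersections among many sets forces those sets to be large. One of the most widely used is the set pairs inequality of Bollob\'as~\cite{Bol}:

\begin{thm}[Bollob\'as]\label{thm:bol}
Suppose that $A_1,\dots,A_m$ and $B_1,\dots,B_m$ are finite sets, and that $A_i \cap B_j$ is empty exactly when $i=j$. Then
\[ \sum_{i=1}^m \binom{|A_i|+|B_i|}{|A_i|}^{-1} \leq 1. \]
\end{thm}

The standard proof uses Lubell's permutation method~\cite{Lub} and goes back to Katona~\cite{Kat} and Tarj\'an~\cite{Tar}. In a random ordering of the ground set, the $i$th term is the probability that $A_i$ precedes $B_i$, and these events are pairwise disjoint. Versions for tuples of disjoint sets are studied in~\cite{FWF,HF,Yue}. This note concerns a version for $k$-wise intersections, due to O'Neill and Verstra\"ete~\cite{OV}.

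\subsection{Main Theorem}
Let $k \geq t \geq 2$, and let $\mathcal{A}_r=\{A_{r,i} : i \in [m]\}$, for $r \in [k]$, be families of finite sets. They form a \emph{Bollob\'as $(k,t)$-tuple of size $m$} if
\[ A_{1,i_1} \cap \dots \cap A_{k,i_k} \neq \emptyset \quad\Longleftrightarrow\quad |\{i_1,\dots,i_k\}| \geq t. \]
Write $[m]_{(s)}$ for the set of sequences in $[m]^s$ with no repeated entry, and extend each $\sigma \in [m]_{(t-1)}$ by $\sigma(t)=\sigma(1)$. Given a surjection $\phi:[k] \to [t]$, define for $j \in [t]$ and $i \in [m]$
\begin{equation}\label{eq:def}
B_{j,i} = \bigcap_{r:\,\phi(r)=j} A_{r,i}
\qquad\text{and}\qquad
A_{j,\sigma} = B_{j,\sigma(j)} \setminus \bigcup_{\ell<j} B_{\ell,\sigma(\ell)}.
\end{equation}
The pairwise disjoint sets $A_{1,\sigma},\dots,A_{t,\sigma}$ are those denoted by $A_{j,\sigma}(\phi)$ in~\cite{OV}. We call them the \emph{blocks} of $\sigma$, and write
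\[ M_\sigma = \frac{(|A_{1,\sigma}|+\dots+|A_{t,\sigma}|)!}{|A_{1,\sigma}|!\cdots|A_{t,\sigma}|!} \]
for their multinomial coefficient. The main theorem of~\cite{OV} reads as follows.

\begin{thm}[O'Neill--Verstra\"ete]\label{thm:main}
For $k \geq t \geq 2$, every Bollob\'as $(k,t)$-tuple of size $m \geq t$ and every surjection $\phi:[k] \to [t]$ satisfy
\begin{equation}\label{eq:main}
\sum_{\sigma \in [m]_{(t-1)}} \frac{1}{M_\sigma} \leq 1.
\end{equation}
\end{thm}

The only earlier proof we know of is the original one. We keep its framework, which is to pass to the sets $B_{j,i}$, order the ground set at random, and use points of $t$-wise intersections to show that two sequences $\sigma,\tau$ cannot both have their blocks in order. Nearly all of the work in~\cite{OV} lies in this last step, where the authors compare the maxima of two blocks and then find a point in a \emph{specified} later block. For $t=3$ this takes five cases~\cite[Lemma~5]{OV}. For $t \geq 4$ they start from the first position $h$ at which $\sigma$ and $\tau$ differ, and reach the last block by means of a fixed-point-free bijection and two further cases~\cite[Lemma~6]{OV}.

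Our observation is that \emph{any} block after the $h$th will do. Then only the first $h$ entries of $\sigma$ have to be moved, and one cyclic shift, displayed in~\eqref{eq:shift}, replaces both lemmas. It produces two points which the blocks of $\sigma$ and of $\tau$ put in opposite orders. The passage from such a pair of points to~\eqref{eq:main} is the usual one; for tuples it appears in Fang, Wang and Feng~\cite{FWF}, who credit a special case to Tuza. We include this step, so the proof relies on no earlier result, not even Theorem~\ref{thm:bol}.

\subsection{Tightness}
O'Neill and Verstra\"ete showed that~\eqref{eq:main} is tight for $t=2$, and asked whether it is tight for $t \geq 3$, singling out the case $k=t=3$. It is not, and in this range the inequality even holds term by term.

\begin{thm}\label{thm:slack}
In the setting of Theorem~\ref{thm:main}, suppose $t \geq 3$ and put $c=\prod_{i=1}^{t-2}(m-i)$. Then $M_\sigma \geq c(c+1)\log_2(2c)$ for every $\sigma \in [m]_{(t-1)}$, and
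\begin{equation}\label{eq:slack}
\sum_{\sigma \in [m]_{(t-1)}} \frac{1}{M_\sigma} \leq \frac{1}{\log_2(2m-2)} \leq \frac12.
\end{equation}
The value $1/2$ is attained by a tuple with $k=t=m=3$.
\end{thm}

\subsection{Organization and notation}
Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. The supplementary Theorem~\ref{thm:slack} is proved in Section~\ref{sec:slack}, with the extremal example in Section~\ref{sec:sharp}. Throughout, $[m]=\{1,\dots,m\}$, and a list such as $\sigma(2),\dots,\sigma(h)$ is empty when $h=1$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Since $\phi$ is onto, the set $\bigcap_{j=1}^t B_{j,i_j} = \bigcap_{r=1}^k A_{r,i_{\phi(r)}}$ is nonempty exactly when $i_1,\dots,i_t$ are distinct. Call a point $x$ of this set a \emph{witness} for $(i_1,\dots,i_t)$. It satisfies
\begin{equation}\label{eq:witness}
x \notin B_{\ell,i_j} \quad\text{whenever } \ell \neq j,
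\end{equation}
for otherwise $x$ would remain a witness after $i_\ell$ is replaced by a second copy of $i_j$.

Order the union of all the sets uniformly at random. For $\sigma \in [m]_{(t-1)}$, let $E_\sigma$ be the event that every point of $A_{\ell,\sigma}$ precedes every point of $A_{j,\sigma}$ for all $\ell<j$. The blocks are disjoint, so $\mathbb{P}(E_\sigma)=1/M_\sigma$. It suffices to show that no two of these events occur together.

Let $\sigma \neq \tau$ first differ at position $h \leq t-1$. Then $\sigma(1),\dots,\sigma(h),\tau(h)$ are distinct. As $m \geq t$, we can fill in the $t-h-1$ stars in
\begin{equation}\label{eq:shift}
\bigl(\sigma(2),\dots,\sigma(h),\ \tau(h),\ *,\dots,*,\ \sigma(1)\bigr)
\end{equation}
so that all $t$ entries are distinct. Let $x$ be a witness for this sequence. For each $\ell \leq h$, the entry $\sigma(\ell)$ stands in a position other than $\ell$, so $x \notin B_{\ell,\sigma(\ell)}$ by~\eqref{eq:witness}. On the other hand, positions $h$ and $t$ give $x \in B_{h,\tau(h)}$ and $x \in B_{t,\sigma(1)}=B_{t,\sigma(t)}$. Since $\sigma$ and $\tau$ agree before position $h$, definition~\eqref{eq:def} yields
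\[ x \in A_{h,\tau} \quad\text{and}\quad x \in A_{j,\sigma} \text{ for some } j>h. \]
Exchanging $\sigma$ and $\tau$, we get a point $y \in A_{h,\sigma}$ with $y \in A_{j',\tau}$ for some $j'>h$. Now $E_\sigma$ puts $y$ before $x$, while $E_\tau$ puts $x$ before $y$. Hence $E_\sigma \cap E_\tau = \emptyset$. \qed

\section{Proof of Theorem~\ref{thm:slack}}\label{sec:slack}

\subsection{Lower bound on $M_\sigma$}
We use Sperner's theorem~\cite{Spe}: a family of subsets of an $s$-element set, none of which contains another, has at most $\binom{s}{\lfloor s/2\rfloor}$ members.

Fix $\sigma \in [m]_{(t-1)}$, let $a=\sigma(1)$, and put
\[ P = A_{1,\sigma} = B_{1,a}, \qquad Q = A_{2,\sigma} \cup \dots \cup A_{t,\sigma} \supseteq B_{t,a} \setminus B_{1,a}. \]
There are $c \geq m-1 \geq 2$ sequences $\rho=(\rho_2,\dots,\rho_{t-1})$ of distinct elements of $[m] \setminus \{a\}$. For each of them, let $V_\rho = \bigcap_{j=2}^{t-1} B_{j,\rho_j}$.

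\begin{lemma}\label{lem:antichain}
If $\rho \neq \rho'$, then $V_\rho \setminus V_{\rho'}$ meets both $P$ and $Q$.
\end{lemma}

\begin{proof}
Choose $j$ with $\rho_j \neq \rho'_j$. Then choose $b \in [m] \setminus \{a,\rho_2,\dots,\rho_{t-1}\}$, taking $b=\rho'_j$ if $\rho'_j$ is not an entry of $\rho$. In each of the sequences $(a,\rho,b)$ and $(b,\rho,a)$, the value $\rho'_j$ occurs in a position other than $j$. By~\eqref{eq:witness}, their witnesses lie in $V_\rho \setminus V_{\rho'}$. A witness for the first sequence lies in $B_{1,a}=P$, and a witness for the second lies in $B_{t,a} \setminus B_{1,a} \subseteq Q$.
\end{proof}

Let $s=\min\{|P|,|Q|\}$ and $w=\binom{s}{\lfloor s/2\rfloor}$. By Lemma~\ref{lem:antichain}, Sperner's theorem applies to the $c$ sets $V_\rho \cap P$ and to the $c$ sets $V_\rho \cap Q$, so $c \leq w$ and $s \geq 2$. The coefficients $\binom{s}{i}$ with $i$ of a given parity sum to $2^{s-1}$, so $2^s \geq 2w$. It follows that $s \geq \log_2(2c)$ and
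\begin{equation}\label{eq:first}
\binom{|P|+|Q|}{|P|} \geq \binom{2s}{s} = \sum_{i=0}^s \binom{s}{i}^2 \geq w^2+(2^s-w) \geq w(w+1) \geq c(c+1).
\end{equation}

Next, take $b \in [m]$ not occurring in $\sigma$. A witness for $(b,\sigma(2),\dots,\sigma(t-1),a)$ lies in $A_{2,\sigma}$. If we swap the first two entries, a witness for the new sequence lies in $Q \setminus A_{2,\sigma}$. Thus $0<|A_{2,\sigma}|<|Q|$, and
\[ M_\sigma \geq \binom{|P|+|Q|}{|P|}\binom{|Q|}{|A_{2,\sigma}|} \geq c(c+1)\,|Q| \geq c(c+1)\log_2(2c). \]
The sum in~\eqref{eq:slack} has $mc$ terms, and $c+1 \geq m \geq 3$. Therefore
\begin{equation}\label{eq:final}
\sum_{\sigma \in [m]_{(t-1)}} \frac{1}{M_\sigma} \leq \frac{m}{(c+1)\log_2(2c)} \leq \frac{1}{\log_2(2m-2)} \leq \frac12.
\end{equation}

\subsection{Sharpness of Theorem~\ref{thm:slack}}\label{sec:sharp}
Take as ground set the six permutations $x_1x_2x_3$ of $[3]$, let $A_{r,i}=\{x : x_r=i\}$, and let $\phi$ be the identity. These sets form a Bollob\'as $(3,3)$-tuple of size $3$. If $\sigma=(a,b)$ and $d$ is the remaining element of $[3]$, then
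\[ A_{1,\sigma}=\{abd,\,adb\}, \qquad A_{2,\sigma}=\{dba\}, \qquad A_{3,\sigma}=\{bda\}. \]
So $M_\sigma=12$ for each of the six choices of $\sigma$, and the sum in~\eqref{eq:slack} equals $1/2$. \qed

\section{Concluding remarks}

$\bullet$ The example in Section~\ref{sec:sharp} shows why it pays to leave the block index $j$ unspecified in Section~\ref{sec:main}. Let $\sigma=(1,3)$. For $\tau=(2,3)$, the block $A_{1,\tau}$ meets only the second block of $\sigma$, while for $\tau=(3,2)$ it meets only the third. Thus no single value of $j$ works for all pairs with $h=1$.

\medskip
$\bullet$ Inequality~\eqref{eq:first} already gives $M_\sigma \geq mc = |[m]_{(t-1)}|$. This is a second proof of Theorem~\ref{thm:main} for $t \geq 3$, in which each term is bounded separately by Sperner's theorem. The remaining case $t=2$ is Theorem~\ref{thm:bol} applied to the pairs $(B_{1,i},B_{2,i})$.

\medskip
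$\bullet$ By~\eqref{eq:final}, the sum in~\eqref{eq:main} is $O(m^{3-t}/\log m)$ for fixed $t \geq 3$. We have not determined the order of magnitude of its maximum as $m \to \infty$.

\begin{thebibliography}{9}

\bibitem{Bol} B. Bollob\'as, On generalized graphs, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 447--452.

\bibitem{FWF} Y. Fang, X. Wang and T. Feng, Variations on Bollob\'as systems of $d$-partitions, arXiv:2409.11907.

\bibitem{HF} G. Heged\"us and P. Frankl, Variations on the Bollob\'as set-pair theorem, \emph{European J. Combin.} 120 (2024), 103983.

\bibitem{Kat} G. O. H. Katona, Solution of a problem of A. Ehrenfeucht and J. Mycielski, \emph{J. Combin. Theory Ser. A} 17 (1974), 265--266.

\bibitem{Lub} D. Lubell, A short proof of Sperner's lemma, \emph{J. Combin. Theory} 1 (1966), 299.

\bibitem{OV} J. O'Neill and J. Verstra\"ete, A generalization of the Bollob\'as set pairs inequality, \emph{Electron. J. Combin.} 28 (2021). Lemma numbers refer to arXiv:1812.00537.

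\bibitem{Spe} E. Sperner, Ein Satz \"uber Untermengen einer endlichen Menge, \emph{Math. Z.} 27 (1928), 544--548.

\bibitem{Tar} T. G. Tarj\'an, Complexity of lattice-configurations, \emph{Studia Sci. Math. Hungar.} 10 (1975), 203--211.

\bibitem{Yue} E. Yue, On Bollob\'as-type theorems of $d$-tuples, arXiv:2411.17192.

\end{thebibliography}

\end{document}
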